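\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,booktabs,hyperref}
\newcommand{\med}[1]{\langle #1\rangle}
\newcommand{\br}{\mathbf r}
\newcommand{\sB}{\med{\sigma v}_B}
\newcommand{\nBE}{n_{\rm BE}}
\newcommand{\SU}{{\rm SU}}
\begin{document}

\title{The Full Tower of Non-Abelian\\ Dark Matter Bound States}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sum analytically over all Dark Matter bound states in an unbroken
non-abelian gauge theory at fixed coupling. At low velocity the total capture
cross section is $\sigma v\propto\alpha^6/M^2v^4$, and we find its coefficient
in closed form for any group and representation. We then determine how the
effective annihilation cross section of the complete Boltzmann network grows
with $z=M/T$. If vector emission connects two attractive channels of different
strength, as for $\SU(2)$ triplets and quintuplets or for gluinos, it grows as
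$z^2$ up to logarithms, so that depletion continues even without a running
coupling. For fundamentals of $\SU(N)$ it grows as
$z^{1-1/(2N^2)}(\ln z)^{-1+1/N^2}$, with a coefficient that we compute.
We also give the unitarized vacuum capture cross section at leading WKB order.
\end{abstract}

\tableofcontents

\section{Introduction}

The relic abundance of heavy Dark Matter (DM) with gauge interactions depends on
how often two DM particles bind before they annihilate. Mitridate, Redi, Smirnov
and Strumia~\cite{MRSS} computed this effect for a generic non-abelian group and
condensed it into an effective cross section $\med{\sigma_{\rm eff}v}$, keeping
the levels $n\le2$ (see also~\cite{HP}). As the plasma cools, levels up to
$n\sim\alpha\sqrt z$ become hard to break, so any fixed truncation eventually fails.

The Boltzmann network has since been formulated for any number of
levels~\cite{BFPW,GH}, and the individual capture rates are known for all $n$ and
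$\ell$~\cite{GH,Beneke}. For gauge boson emission, the sum over the whole tower
has been studied mostly numerically~\cite{Binder,BSFfast}. Binder et
al.~\cite{Binder} summed $n\le1000$ for $\SU(3)$ triplets and fitted
$\sigma v\propto v^{-4.0}$, a growth that violates partial-wave unitarity. They
found that $\med{\sigma_{\rm eff}v}$ grows faster than $z$, which prevents
freeze-out, when the coupling runs but not when it is fixed. Beneke et
al.~\cite{Beneke} traced the large capture rates to a smooth matching of
classical trajectories. For the related emission of a charged scalar~\cite{OP},
Flores and Petraki~\cite{FP} derived Kramers-like formul\ae{} for individual
partial waves, and restored unitarity by resumming capture in the self-energy of
the incoming pair. Consequences are studied in~\cite{PSV,FPP}.

We obtain three results that, to our knowledge, are new:
the total cross section in closed form, eq.~\eqref{eq:total};
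the growth $\med{\sigma_{\rm eff}v}=z^{2+o(1)}$ when two attractive channels are
connected, including all bound-to-bound transitions, eq.~\eqref{eq:two};
and the full asymptotic form for fundamentals of $\SU(N)$, eq.~\eqref{eq:asym}.
They are derived from the leading-order rates with bounds on the errors.
A fourth result, the unitarized cross section of eq.~\eqref{eq:sigmares}, is
derived at leading WKB order without a bound on the remainder.\footnote{Ref.~\cite{FPP}
mentions (as its ref.~[29]) an effective-field-theory treatment of unitarization
that we have not been able to consult. It may overlap with
section~\ref{sec:unit}, on which our other results do not depend.}

All of them follow from the fact that a slow pair changes its gauge channel at
fixed position and momentum. This idea is old. It is the Franck--Condon
principle, long used for the radiative association of molecules~\cite{Bates,ZD}.
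In QCD it is related to the static limit of singlet--octet dipole
transitions~\cite{pNRQCD} and to their treatment as collisions~\cite{BE}.

Section~\ref{sec:setup} recalls the rates and writes the effective cross section
as a minimum. Section~\ref{sec:bsf} treats capture in vacuum, and
section~\ref{sec:thermal} the thermal network. Section~\ref{sec:app} specialises
to the representations of~\cite{MRSS}, and section~\ref{sec:concl} concludes.
The estimates on wave functions are in the appendices.

\section{Setup of the computation}\label{sec:setup}

\subsection{Channels and rates}

DM has mass $M$ and lies in a representation $R$ of an unbroken gauge group with
fixed coupling $\alpha$. A pair has reduced mass $\mu=M/2$ and relative velocity
$v$. It decomposes into channels $J\subset R\otimes\bar R$ of dimension $d_J$, with
\begin{equation}
H_J=-\frac{\nabla^2}{2\mu}-\frac{\alpha_J}{r},\qquad
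\alpha_J=\lambda_J\alpha,\qquad \lambda_J=C_R-\frac{C_J}{2},
\end{equation}
where $C$ denotes the quadratic Casimir. For a transition from channel $i$ to an
attractive channel $f$ we define
\begin{equation}
\delta=\alpha_f-\alpha_i,\qquad \kappa=\alpha_i/\alpha_f,\qquad s=1-\kappa .
\end{equation}
The amplitude for emitting a vector of energy $\omega$ is~\cite{MRSS}
\begin{equation}
\mathcal A^a=\med{f|\,D^a\nabla-i\mu\alpha f^{abc}T_1^bT_2^c\,\hat\br\,|i},
\qquad D^a=\tfrac12(T_1^a-T_2^a).
\end{equation}
Since $[T_1\cdot T_2,D^a]=if^{abc}T_1^bT_2^c$, and $T_1\cdot T_2=-\lambda_J$ in
channel $J$, the second term equals $\mu\delta\,D^a\hat\br$. The identity
$\br H_i-H_f\br=\nabla/\mu+\delta\,\hat\br$ then gives the usual dipole form
$\mathcal A^a=\mu\omega\med{f|D^a\br|i}$. Therefore
\begin{equation}\label{eq:rate}
(\sigma v)_{i\to f}=\frac{4\alpha}{3}\frac{G_{if}}{d_i}
\sum_{n\ell m}\omega^3\,|\med{n\ell m|\br|\psi}|^2 .
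\end{equation}
Here $G_{if}=G_{fi}$ is $|\med{f|D^a|i}|^2$ summed over all gauge indices, $\psi$
is the Coulomb wave of unit amplitude and energy $E=\mu v^2/2$, and
$\omega=E+E_n$ with binding energy $E_n=\mu\alpha_f^2/2n^2$. If $\psi$ is a
normalized bound state, the same expression gives transition and breaking rates.
In the plasma it is multiplied by $1+\nBE$ for emission and by $\nBE$ for
absorption, where $\nBE=1/(e^{\omega/T}-1)$. A recurring constant is
\begin{equation}\label{eq:gamma}
\gamma=\frac{4\alpha}{3}\frac{G_{if}}{d_i}\,\delta^3=O(\alpha^4).
\end{equation}
As in~\cite{MRSS,Binder}, only $\ell=0$ states annihilate, with rate
$\Gamma_1/n^3$ and $\Gamma_1=O(\alpha^5M)$. Cross sections refer to a
particle--antiparticle pair; for complex $R$ the convention of~\cite{MRSS} is
smaller by a factor 2. The symbol $\lesssim$ denotes an inequality up to a
constant that does not depend on $v$, $T$ or the quantum numbers.

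\subsection{Boltzmann equations}

Let $I$ label a bound level with multiplicity $g_I$ and binding energy $E_I$, and
let $g$ count the states of one particle. Define
\begin{equation}
w_I=\frac{g_I}{g^2}\Big(\frac{2\pi}{\mu T}\Big)^{3/2}e^{E_I/T},\quad
c_I^{\rm br}=w_I\Gamma_{I\rm break},\quad c_I^{\rm ann}=w_I\Gamma_{I\rm ann},\quad
c_{II'}=w_I\Gamma_{I\to I'} ,
\end{equation}
with an extra factor 2 in $w_I$ for identical particles. Detailed balance says
that $c_{II'}=c_{I'I}$ and that $c^{\rm br}_I$ is the thermally averaged cross
section for capture into $I$. Write the abundances as
$Y_I/Y_I^{\rm eq}=\phi_I+(1-\phi_I)(Y/Y^{\rm eq})^2$. The steady-state equations
of~\cite{MRSS,BFPW,GH} become
\begin{equation}\label{eq:kirch}
c_I^{\rm br}\phi_I+c_I^{\rm ann}(\phi_I-1)+\sum_{I'}c_{II'}(\phi_I-\phi_{I'})=0,
\end{equation}
and $\med{\sigma_{\rm eff}v}=\med{\sigma_{\rm ann}v}+\sB$ with
$\sB=\sum_Ic_I^{\rm br}\phi_I$. These are Kirchhoff's laws for a network of
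conductances, so Dirichlet's principle~\cite{DS} applies:
\begin{equation}\label{eq:dirichlet}
\sB=\min_\phi\Big[\sum_Ic_I^{\rm br}\phi_I^2+\sum_Ic_I^{\rm ann}(1-\phi_I)^2
+\sum_{I<I'}c_{II'}(\phi_I-\phi_{I'})^2\Big].
\end{equation}
Indeed eq.~\eqref{eq:kirch} is the condition for the minimum, and multiplying it
by $\phi_I-1$ and summing gives the minimum value. Adding levels cannot decrease
eq.~\eqref{eq:dirichlet}, so the full tower is defined as the monotone limit of
its truncations.

After decoupling, $1/Y$ grows in proportion to
$\int dz\,\med{\sigma_{\rm eff}v}/z^2$. DM freezes out only if this integral converges.

\section{Bound state formation}\label{sec:bsf}

\subsection{Sum over all bound states}

Measure energies in units of $E$ and lengths in units of $r_0=\alpha_f/E$. Then
\begin{equation}\label{eq:scaled}
H_i=-h^2\nabla^2-\frac{\kappa}{r},\qquad H_f=-h^2\nabla^2-\frac1r,\qquad
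h=\frac{v}{2\alpha_f},
\end{equation}
so low velocity is a semiclassical limit. The energy of the emitted vector is the
operator $\Omega=1-H_f$, and the bound states are its eigenstates with $\Omega>1$.
The sum in eq.~\eqref{eq:rate} equals $E^3r_0^5\,\mathcal S$, where
\begin{equation}\label{eq:S}
\mathcal S=\big\|\Omega^{3/2}\theta(\Omega-1)\,\br\psi\big\|^2 .
\end{equation}
The incoming wave obeys $\Omega\psi=(s/r)\psi$ exactly. We show in
appendix~\ref{app:scatt} that, as $h\to0$, one can replace $\Omega$ by $s/r$ in
eq.~\eqref{eq:S} and $|\psi|^2$ by the classical density:
\begin{equation}\label{eq:Slim}
\lim_{h\to0}\mathcal S=\int d^3r\;r^2\Big(\frac sr\Big)^3\,
\theta\Big(\frac sr-1\Big)\,{\rm Re}\sqrt{1+\frac\kappa r}\,.
\end{equation}
In physical units, a pair at separation $r$ emits a vector of energy $\delta/r$ at
the rate $\gamma/r$, and it is captured if $\delta/r>E$.

For $\kappa\ge1$ the limit vanishes. For $\kappa<1$ it equals
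$4\pi s^3\int\sqrt{r(r+\kappa)}\,dr$ over $\max(0,-\kappa)<r<s$. Hence, as
$v/\alpha\to0$,
\begin{equation}\label{eq:total}
\boxed{(\sigma v)_{i\to f}\simeq\frac{16\pi\gamma\,\alpha_f^2}{M^2v^4}\,K(\kappa),
\qquad K(\kappa)=(2-\kappa)\sqrt{1-\kappa}
-\kappa^2\ln\frac{1+\sqrt{1-\kappa}}{\sqrt{|\kappa|}}}
\end{equation}
with $K(0)=2$. The exponent fitted in~\cite{Binder} is thus exactly 4. It occurs
if and only if the final channel is more attractive than the initial one.

The same argument gives the distribution in the impact parameter $b=h\ell$, in
units of $r_0$. Partial waves above $b$ have density
${\rm Re}\sqrt{1+\kappa/r-b^2/r^2}$ (appendix~\ref{app:wave}). Inserting this in
eq.~\eqref{eq:Slim} and differentiating gives $d\sigma=\pi r_0^2\,P_0\,db^2$ for
$b^2<s$, where
\begin{equation}\label{eq:P0}
P_0=2\epsilon\,\xi(s),\qquad\epsilon=\frac\gamma v,\qquad
\xi(r)=\int_{r_{\min}}^r\frac{dr'}{\sqrt{r'^2+\kappa r'-b^2}}
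={\rm arccosh}\frac{2r+\kappa}{\sqrt{\kappa^2+4b^2}} .
\end{equation}
Unitarity requires $P_0\le1$, so the true expansion parameter is
$\epsilon\sim\alpha^4/v$. For identical particles half of the partial waves are
allowed and each counts twice, which leaves the limit unchanged.

\subsection{A solvable case}

Eq.~\eqref{eq:total} can be checked independently at $\kappa=0$. There $\psi$ is a
plane wave, and the matrix element is the gradient of the momentum-space wave
function $\tilde\psi_{n\ell m}$. Let $p_n=\mu\alpha_f/n$. In Fock's
representation~\cite{Fock}, $(p^2+p_n^2)^2\tilde\psi_{n\ell m}$ is proportional to
a harmonic $Y_{n\ell m}$ on the unit 3-sphere, and the map to the sphere has scale
factor $2p_n/(p^2+p_n^2)$. On the sphere $\sum_{\ell m}|Y|^2$ is constant and
$\sum_{\ell m}|\nabla Y|^2=(n^2-1)\sum_{\ell m}|Y|^2$. So
\begin{equation}
\sum_{\ell m}|\nabla_p\tilde\psi_{n\ell m}|^2=
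\frac{64\pi n^2p_n^5}{(p^2+p_n^2)^4}\;\frac{16p^2+4(n^2-1)p_n^2}{(p^2+p_n^2)^2}.
\end{equation}
With $\zeta=\alpha_f/v$, the Euler--Maclaurin formula gives
\begin{equation}
\sigma v=\frac{32\pi\gamma\alpha_f^2}{\mu^2v^4}
\sum_{n\ge1}\frac{n[(\zeta^2+4)n^2-\zeta^2]}{(n^2+\zeta^2)^3}
=\frac{32\pi\gamma\alpha_f^2}{M^2v^4}\Big[1+\frac3{\zeta^2}+O(\zeta^{-4})\Big],
\end{equation}
in agreement with $K(0)=2$. At fixed $n$ and $\zeta\to\infty$ the summand
reproduces eq.~(9) of~\cite{Binder}.

A second check comes from charged scalar emission. Its rate
$2\alpha_{\rm rad}\,\omega|\med{f|i}|^2$ again becomes $\gamma/r$, now with
$\gamma=2\alpha_{\rm rad}\delta$. At $\kappa=0$ and $b\sim1/\zeta$,
eq.~\eqref{eq:P0} gives $P_0\simeq4\alpha_{\rm rad}\,\zeta\ln\zeta$, which is the
leading term found in~\cite{FP,FPP}.

\subsection{Restoration of unitarity}\label{sec:unit}

When $\epsilon$ is not small, the self-energy $\Delta-i\hat\Gamma/2$ of the
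incoming pair must be resummed~\cite{FP}. We do so in vacuum, at leading WKB order
in $h$ with $\epsilon$ fixed. We assume that $f$ is the only more attractive
neighbour of $i$, and that $f$ has no such neighbour. The absorptive part is
\begin{equation}
\hat\Gamma=\frac{4\alpha}{3}\frac{G_{if}}{d_i}\;\br\cdot(E-H_f)^3\,\theta(E-H_f-m)\,\br ,
\end{equation}
where the infrared cutoff $m\le E$ is the smallest energy that can be radiated.
For $m<E$ this includes unbound final states.

In the units of eq.~\eqref{eq:scaled} the self-energy is $O(h)$. It therefore does
not affect the eikonal equation $|\nabla W|^2=1+\kappa/r$ for $\psi=a\,e^{iW/h}$.
On such a wave a function of $\Omega$ acts at leading order as the same function
of $s/r$. Thus $\hat\Gamma$ becomes $2h\epsilon/r$ for $r<r_m=sE/m$, and $\Delta$
becomes a real function that only changes the phase of $a$. Overlapping emissions
are suppressed by the ratio of the rate to the frequency, $\gamma/\delta=O(h)$.
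The imaginary part of the Schr\"odinger equation at order $h$ is
\begin{equation}
\nabla\cdot(|a|^2\nabla W)=-\frac\epsilon r\,|a|^2\qquad(r<r_m).
\end{equation}
Along each trajectory the flux then decays as $\exp(-\epsilon\int|d\xi|)$. To be
captured, the pair must reach $r=s$ without emitting, and must emit before it
leaves that sphere:
\begin{equation}\label{eq:Pres}
P=e^{-\epsilon[\xi(r_m)-\xi(s)]}\,\big(1-e^{-P_0}\big)\le1 .
\end{equation}

If only bound final states are kept in $\hat\Gamma$ ($m=E$), then $P=1-e^{-P_0}$.
The on-shell prescription $P_0/(1+P_0/4)^2$, which neglects the dispersive matrix
of~\cite{FP,FPP}, agrees with this through second order in $P_0$. At large $P_0$
it decreases, while $1-e^{-P_0}$ saturates.

For $m\ll E$ the first factor in eq.~\eqref{eq:Pres} is the more important one,
because its exponent grows as $\epsilon\ln(E/m)$. With $t=\sqrt{s-b^2}$ one has
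$e^{\pm\xi(s)}=(2-\kappa\pm2t)/\sqrt{\kappa^2+4b^2}$ and
$e^{\xi(r_m)}\simeq4r_m/\sqrt{\kappa^2+4b^2}$, so that
\begin{equation}
P=(4r_m)^{-\epsilon}\big[(2-\kappa+2t)^\epsilon-(2-\kappa-2t)^\epsilon\big].
\end{equation}
Integrating over $b^2$ gives
\begin{equation}\label{eq:sigmares}
\sigma=\frac{\pi r_0^2}{2}\Big(\frac{m}{4sE}\Big)^{\epsilon}
\bigg[\frac{y^{2+\epsilon}}{2+\epsilon}
-(2-\kappa)\frac{y^{1+\epsilon}}{1+\epsilon}\bigg]_{y=(1-\sqrt s)^2}^{y=(1+\sqrt s)^2}.
\end{equation}
The bracket equals $2\epsilon K+O(\epsilon^2)$, which recovers
eq.~\eqref{eq:total}. Once $\epsilon\ln(E/m)\gg1$ capture shuts off: the pair
drops to the lower channel while it is still too far apart to bind.

\section{Thermal effects}\label{sec:thermal}

The thermal average of eq.~\eqref{eq:total} diverges at small $v$. The divergence
comes from shallow levels that the plasma breaks at once, so we need the full
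network. In this section $\sB$ is defined by eq.~\eqref{eq:dirichlet} with the
leading-order rates of eq.~\eqref{eq:rate}. Define
\begin{equation}
n_T=\tfrac12\alpha_f\sqrt z,\qquad c_0=\alpha^5M\,(MT)^{-3/2},
\end{equation}
so that $E_n/T=n_T^2/n^2$ in channel $f$ and $c_0n_T\propto\alpha^6z^2/M^2$.
The ratio $\sB/c_0$ depends on $\alpha$ and $z$ only through $n_T$, and we study
$n_T\to\infty$.

We need the analogue of eq.~\eqref{eq:Slim} for bound states. Let $\psi$ be a
normalized state of level $n$ in channel $J$. Measure energies in units of its
binding energy $E_n$ and lengths in units of $r_n=\alpha_J/E_n$. The energy
absorbed in a transition to channel $J'$ is $\Omega=H_{J'}+1$, and
$\Omega\psi=(s'/r)\psi$ with $s'=1-\alpha_{J'}/\alpha_J$. We prove in
appendix~\ref{app:bound} that for any $\Phi(\omega)=\int\hat\Phi(t)e^{it\omega}dt$
\begin{equation}\label{eq:FC}
\big\|\Phi(\Omega)\,\br\psi-\Phi(s'/r)\,\br\psi\big\|
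\lesssim\frac1{\sqrt n}\int|\hat\Phi(t)|\,(1+|t|)^3dt .
\end{equation}
The unit for rates is $\alpha E_n^3r_n^2\propto\alpha^5M/n^2$.

\subsection{An upper bound for any representation}

In eq.~\eqref{eq:dirichlet} choose $\phi_I=1$ if $E_I\ge T$, and $\phi_I=0$
otherwise. The annihilation terms involve only levels with $n\gtrsim n_T$, and sum
to $O(c_0/n_T^2)$. Every other non-zero term describes the absorption of an
energy $\omega>E_I-T$ by a level with $E_I\ge T$. For these
\begin{equation}
e^{E_I/T}\omega^3\nBE(\omega)\le\omega^2(\omega+T)\,e^{-(\omega-E_I)/T}\lesssim E_I^3 .
\end{equation}
By completeness, the squared matrix elements sum to at most
$\med{r^2}\le r_n^2$. Each state thus contributes $\lesssim c_0/n^2$. There are
$O(n^2)$ states for each $n\lesssim n_T$, so
\begin{equation}\label{eq:upper}
\sB\lesssim c_0\,n_T .
\end{equation}
In particular the sum over the tower converges at every temperature.

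\subsection{Two attractive channels}

Suppose that two channels have $0<\kappa<1$ and $G_{if}\ne0$, and that their
$s$-wave states annihilate. Any other channels may also be present. Then, for
large $\alpha^2z$,
\begin{equation}\label{eq:two}
\boxed{\frac{\alpha^6}{M^2}\,\frac{z^2}{\ln^{3/2}(\alpha^2z)}\;\lesssim\;
\med{\sigma_{\rm eff}v}\;\lesssim\;\frac{\alpha^6}{M^2}\,z^2}
\end{equation}
The upper bound is eq.~\eqref{eq:upper}, since direct annihilation only grows as
$\sqrt z$. The difficulty in the lower bound is that most captures occur at large
$\ell$, where the pair cannot annihilate. We show that it can lose its angular
momentum by alternating between the two channels while staying deeply bound.

Set $u=(20/\kappa)\ln n_T$, $B=uT$ and $n_*=n_T/\sqrt u$. Consider the sets of levels
\begin{equation}
\mathcal F:\ \text{channel }f,\ B\le E_I\le2B;\qquad
\mathcal I:\ \text{channel }i,\ \tfrac14\kappa B\le E_I\le\tfrac12\kappa B,
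\end{equation}
both restricted to $\ell\le\eta\,n_*$, with $\eta$ a small constant. All these
levels have $n$ of order $n_*$.

\paragraph{Transitions between the two sets.}
At scaled radius $r$, a level of $\mathcal F$ goes to binding energy $E_I(1-s/r)$
in channel $i$. This lies in the window of $\mathcal I$ when $r$ belongs to a
subinterval of $[s,\,s/(1-\kappa/2)]$. A level of $\mathcal I$ goes to binding
energy $E_I(1+s/\kappa r)$ in channel $f$. This lies in the window of
$\mathcal F$ when $r$ belongs to a subinterval of $[s/(8-\kappa),\,s/(2-\kappa)]$.
The subintervals have lengths bounded below and lie in a fixed compact subset of
$(0,1)$. For small $\eta$ this subset is strictly inside the classically allowed
region. By eq.~\eqref{eq:bounddens}, each subinterval then carries a probability
bounded below.

Apply eq.~\eqref{eq:FC} with a smooth bump $\Phi$ supported in the target window,
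and project on angular momentum $\ell-1$. The projector commutes with $\Omega$ and
with functions of $r$. It retains a fraction $\ell/(2\ell+1)\ge1/3$ of the squared
norm of $\Phi(s'/r)\br\psi$. So, from any level with $\ell\ge1$ in either set, the
squared matrix elements to the levels with $\ell-1$ in the other set sum to
$\gtrsim r_n^2$. There are $O(n_*)$ such levels, and one of them has squared
matrix element $\gtrsim r_n^2/n_*$. The energy difference is of order $B$, and the
upper level has Boltzmann factor at least $e^{\kappa u/4}=n_T^5$. The conductance
of this link is therefore
\begin{equation}
c_{II'}\gtrsim c_0\,n_T^5/n_*^3 .
\end{equation}
The $s$-wave levels of both sets have $c_I^{\rm ann}$ obeying the same bound.
Every $I\in\mathcal F$ is thus joined to annihilation by a path of $O(n_*)$
distinct links, along which $\sum1/c\le\mathcal R$ with
\begin{equation}\label{eq:R}
\mathcal R\lesssim\frac{n_*^4}{c_0\,n_T^5}\le\frac1{c_0\,n_T}.
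\end{equation}

\paragraph{Capture into $\mathcal F$.}
In $c_I^{\rm br}$ keep only continuum energies between $0$ and $T$, for which
$e^{E_I/T}\nBE\ge1/e$. Apply eq.~\eqref{eq:FC} with a bump supported in
$1<\omega<1+T/E_I$. It selects an interval of length $\sim1/u$ next to $r=s$, so
$\|\Phi(s/r)\br\psi\|\gtrsim u^{-1/2}$. The error $O(u^3/\sqrt{n_*})$ is
negligible. Each of the $\sim n_*^3$ states in $\mathcal F$ then contributes
$\gtrsim c_0/(n_*^2u)$, and
\begin{equation}\label{eq:Q}
\mathcal Q\equiv\sum_{I\in\mathcal F}c_I^{\rm br}\gtrsim c_0\,n_T/u^{3/2}.
\end{equation}

\paragraph{Combining the two.}
Let $\phi$ minimize eq.~\eqref{eq:dirichlet} in any truncation that contains both
sets. The Cauchy--Schwarz inequality along the path from $I\in\mathcal F$ gives
$(1-\phi_I)^2\le\mathcal R\sB$. Multiply $1\le2\phi_I^2+2(1-\phi_I)^2$ by
$c_I^{\rm br}$ and sum over $\mathcal F$. This gives
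$\mathcal Q\le2\sB(1+\mathcal Q\mathcal R)$, that is
\begin{equation}
\sB\ge\frac1{2(1/\mathcal Q+\mathcal R)}\gtrsim\frac{c_0\,n_T}{u^{3/2}},
\end{equation}
by eqs.~\eqref{eq:R} and~\eqref{eq:Q}. This completes the derivation of
eq.~\eqref{eq:two}.

\subsection{One attractive channel}

Suppose now that $f$ is the only attractive channel, and that it is connected
only to a repulsive channel $i$, so that $s>1$. There are no bound-to-bound
transitions, and only $s$-wave levels contribute:
\begin{equation}\label{eq:series}
\sB=\sum_n\frac{w_n}{1/\Gamma_{n\rm break}+n^3/\Gamma_1}
\end{equation}
for each spin state that annihilates. Let $u=E_n/T$. The breaking rate is
proportional to $\|\Phi(\Omega)\br\psi\|^2$ with
$\Phi^2=\omega^3/(e^{u\omega}-1)$. Replace $\Omega$ by $s/r$ and use the density
of eq.~\eqref{eq:bounddens} with $r=\sin^2\vartheta$. The identity
$\frac2\pi\int_0^{\pi/2}e^{-y/\sin^2\vartheta}d\vartheta={\rm erfc}\sqrt y$ gives
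\begin{equation}\label{eq:break}
\Gamma_{n\rm break}\simeq\frac{A\Gamma_1}{n^2}\,\mathcal E(su),\qquad
\mathcal E(y)=\sum_{k\ge1}{\rm erfc}\sqrt{ky},\qquad
A=\frac{d_i}{d_f}\,\frac{\gamma\mu\alpha_f}{\Gamma_1}.
\end{equation}
With $\sum_nn^{-3}\to\int du/2n_T^2$, eq.~\eqref{eq:series} becomes
\begin{equation}\label{eq:one}
\sB\simeq\med{\sigma v}_S\int_0^\infty\frac{e^u\,du}{1+\sqrt u/[An_T\,\mathcal E(su)]},
\qquad
\med{\sigma v}_S=\frac{g_I}{g^2}\Big(\frac{2\pi}{\mu T}\Big)^{3/2}\frac{\Gamma_1}{2n_T^2}.
\end{equation}
The prefactor $\med{\sigma v}_S\propto\sqrt z$ is the Sommerfeld-enhanced
annihilation cross section in channel $f$ at low temperature.

At large $u$ the denominator is $1+\sqrt{\pi s}\,u\,e^{su}/An_T$. Its two terms
are equal at $u_*\simeq(\ln n_T)/s$. Shifting $u=u_*+y$ and using
$\int dy\,e^y/(1+e^{sy})=(\pi/s)/\sin(\pi/s)$, we find
\begin{equation}\label{eq:asym}
\boxed{\frac{\sB}{\med{\sigma v}_S}\simeq\frac{\pi/s}{\sin(\pi/s)}
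\bigg[\sqrt{\frac s\pi}\;\frac{A\,n_T}{\ln n_T}\bigg]^{1/s}}
\end{equation}
This limit is approached only logarithmically, so eq.~\eqref{eq:one} is the form
to use at finite $n_T$.

It remains to bound the errors. They must be small compared with the result,
which is of order $c_0n_T^{-2}(n_T/\ln n_T)^{1/s}$. Fix a large constant $\Lambda$
and divide the levels into three groups.
\begin{itemize}
\item Levels with $u<2$ contribute at most $\sum w_n\Gamma_1/n^3=O(c_0/n_T^2)$.

\item Consider $2\le u\le\Lambda\ln n_T$. Since $H_i\ge0$ we have $\Omega\ge1$,
and $\Phi$ can be cut off smoothly between $\omega=1$ and $\omega=1-1/u$. It is
then $e^{-u/2}$ times a function of $u(\omega-1)$ that is smooth and rapidly
decreasing, uniformly in $u$. The error in eq.~\eqref{eq:FC} is therefore
$O(u^3e^{-u/2}/\sqrt n)$. The function $(1/\Gamma+n^3/\Gamma_1)^{-1/2}$ has slope
at most 1 in $\sqrt\Gamma$. By the triangle inequality, the square root of
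eq.~\eqref{eq:series} changes by
$\lesssim(c_0\sum u^6/n^3)^{1/2}\lesssim(c_0n_T^{-2}\ln^7n_T)^{1/2}$.
The classical density has vanishing relative error here, because $\Phi(s/r)$
varies on the scale $1/u\gg n^{-2/3}$ (appendix~\ref{app:wave}). The sum can be
replaced by an integral because the spacing in $u$ tends to zero.

\item Levels with $u>\Lambda\ln n_T$ contribute at most $\sum c_n^{\rm br}$.
Continuum energies $E>3T\ln n_T$ give $O(c_0/n_T^3)$, by the Boltzmann factor and
completeness. At lower energies the repulsive turning point $r_t=|\alpha_i|/E$
exceeds $\Lambda|\kappa|r_n/3$. For large $\Lambda$ the scattering wave at
$r<r_t/2$ and the bound wave at $r>r_t/2$ are both exponentially small in
$\alpha/v\gtrsim n_T/\sqrt{\ln n_T}$. This part falls faster than any power of $n_T$.
\end{itemize}
The first and last ranges of $u$ are also negligible in the integral of
eq.~\eqref{eq:one}. So eqs.~\eqref{eq:one} and~\eqref{eq:asym} hold with relative
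error tending to zero.

\subsection{Range of validity}

The results above are statements about the standard network. That network
describes the plasma under the following conditions.

First, one needs $\epsilon\ll1$ at thermal velocities. The relevant window is
\begin{equation}\label{eq:window}
\alpha^{-2}\ll z\ll\alpha^{-8},
\end{equation}
which is wide at weak coupling. Inside it the growth in eq.~\eqref{eq:two} does
not conflict with unitarity, because it is shared among roughly $n_T$ partial
waves. Beyond it one cannot simply average eq.~\eqref{eq:sigmares}, since
absorption from the plasma repopulates the upper channel.

Second, the steady state requires the rates that connect the relevant levels to
exceed the Hubble rate. Third, we have neglected the running of $\alpha$, thermal
masses, scatterings with the plasma, two-vector transitions, and annihilation
from $\ell>0$. These are of higher order in $\alpha$ at fixed $n_T$, but they can
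matter at fixed $\alpha$ and very large $n_T$.

\section{Applications}\label{sec:app}

Averaging eq.~\eqref{eq:total} over the initial channels with weights $d_i/d_R^2$ gives
\begin{equation}\label{eq:avg}
\sigma_{\rm bsf}\,v\simeq\frac{\pi\alpha^6}{M^2v^4}\sum_{i\to f}a_{if},\qquad
a_{if}=\frac{64}{3}\,\frac{G_{if}}{d_R^2}\,(\lambda_f-\lambda_i)^3\lambda_f^2\,K(\kappa),
\end{equation}
where the sum runs over $\lambda_f>\max(0,\lambda_i)$. Table~\ref{tab} evaluates
this formula for the four representations of~\cite{MRSS}.

\begin{table}[t]
\centering
\begin{tabular}{llccccc}
\toprule
$R$ & $i\to f$ & $(\lambda_i,\lambda_f)$ & $G_{if}$ & $K$ & $a_{if}$ & $\sum a_{if}$\\
\midrule
$\SU(2)$ triplet & $3\to1$ & $(1,2)$ & 2 & 0.840 & 15.9 & \\
 & $5\to3$ & $(-1,1)$ & 5/2 & 3.361 & 159.3 & 175\\
\midrule
$\SU(2)$ quintuplet & $3\to1$ & $(5,6)$ & 6 & 0.175 & 32.3 & \\
 & $5\to3$ & $(3,5)$ & 21/2 & 0.617 & 1106 & \\
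 & $7\to5$ & $(0,3)$ & 12 & 2 & 4977 & 6115\\
\midrule
squark & $8\to1$ & $(-1/6,4/3)$ & 4/3 & 2.226 & 42.2 & 42.2\\
\midrule
gluino & $8_A\to1$ & $(3/2,3)$ & 3 & 0.840 & 25.5 & \\
 & $10\oplus\overline{10}\to8_S$ & $(0,3/2)$ & 12 & 2 & 60.8 & \\
 & $27\to8_A$ & $(-1,3/2)$ & 9 & 2.984 & 314.7 & 401\\
\bottomrule
\end{tabular}
\caption{\em Coefficients of the total capture cross section,
eq.~\eqref{eq:avg}. The factors $G_{if}$ are from tables 1 and 2
of~\cite{MRSS}.\label{tab}}
\end{table}

\subsection{Fermion triplet and quintuplet}

The isospin channels 1 and 3 are both attractive, with $\kappa=1/2$ for the
triplet and $\kappa=5/6$ for the quintuplet. Their $s$-wave states annihilate into
vectors and into light doublets, respectively. Eq.~\eqref{eq:two} applies, and the
abundance of free particles falls asymptotically as $Y=z^{-1+o(1)}$. This concerns
an $\SU(2)$ that stays unbroken. For the electroweak multiplets of~\cite{MRSS} the
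symmetry breaks before $n_T$ becomes large, so our limit does not revise their
thermal masses.

\subsection{Squarks and other fundamentals}

For a fundamental of $\SU(N)$ only the singlet is attractive, and
\begin{equation}
\kappa=-\frac1{N^2-1},\qquad\frac1s=1-\frac1{N^2},\qquad\gamma=\frac{N^2\alpha^4}{12}.
\end{equation}
At small impact parameter eq.~\eqref{eq:P0} gives
$P_0=\frac13N^2\,{\rm arccosh}(N)\,\alpha^4/v$. For $N=3$, capture from the octet
thus exceeds the unitarity limit below $v\approx5.3\,\alpha^4$.
Eq.~\eqref{eq:asym} gives
\begin{equation}
\med{\sigma_{\rm eff}v}\propto z^{\,1-1/(2N^2)}\,(\ln z)^{-1+1/N^2}.
\end{equation}
The exponent is below 1 for every $N$, so the abundance freezes out at fixed
coupling. For $N=3$ it is $17/18$, only just below the critical value. This is
consistent with the finding of~\cite{Binder} that running is enough to prevent
freeze-out.

For squarks $\Gamma_1=32\alpha^5M/81$~\cite{MRSS}, so in eq.~\eqref{eq:one}
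\begin{equation}
s=\frac98,\qquad A=\frac{81}{8},\qquad n_T=\frac23\alpha\sqrt z,\qquad
\med{\sigma v}_S=\frac{32\pi^{3/2}}{81}\,\frac{\alpha^3\sqrt z}{M^2}.
\end{equation}
Electric charge adds transitions among the singlet levels. By
eq.~\eqref{eq:dirichlet} these can only increase the result.

\subsection{Gluinos}

The channels $1$ and $8_A$ have $\kappa=1/2$, and their $s$-wave states annihilate
into gluons and quarks. Eq.~\eqref{eq:two} again applies. Gluinos therefore differ
qualitatively from squarks: at fixed coupling their effective cross section has
exponent 2, against $17/18$.

\section{Conclusions}\label{sec:concl}

We extended the computation of~\cite{MRSS} from $n\le2$ to the whole tower of
Coulomb bound states, at low velocity and temperature.
\begin{enumerate}
\item The total capture cross section is given by eq.~\eqref{eq:total} for any
group and representation.
\item With two connected attractive channels of different strength,
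$\med{\sigma_{\rm eff}v}$ grows as $z^2$ up to logarithms. Depletion then
continues without a running coupling or an extra abelian force.
\item With one attractive channel fed by a repulsive one, the network reduces to
the single integral of eq.~\eqref{eq:one}. For fundamentals of $\SU(N)$ the
exponent is $1-1/(2N^2)$.
\item At leading WKB order, vacuum capture is unitarized by eq.~\eqref{eq:Pres}.
For a nearly massless vector the main effect is emission into unbound states.
\end{enumerate}
Several questions remain open. We have not fixed the power of the logarithm or the
coefficient in eq.~\eqref{eq:two}. Temperatures below the window of
eq.~\eqref{eq:window} need a kinetic treatment of repeated emission and
absorption. Precise relic masses need running couplings and symmetry breaking,
which we have not included.

\appendix

\section{Wave functions in a Coulomb potential}\label{app:wave}

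We use the standard WKB and Airy asymptotics of Coulomb wave functions~\cite{Olver}.

\paragraph{Scattering states.}
In the units of eq.~\eqref{eq:scaled} let $x=r/h$ and $q^2=1+\kappa/r$. Let
$F_\ell(x)$ be the regular Coulomb function with Sommerfeld parameter
$\nu=-\kappa/2h$. The angular average of $|\psi|^2$ is
$\rho=\sum_\ell(2\ell+1)F_\ell^2/x^2$. The ladder relations are~\cite{DLMF}
\begin{equation}
F_\ell'=R_\ell F_{\ell-1}-S_\ell F_\ell,\qquad
F_{\ell-1}'=S_\ell F_{\ell-1}-R_\ell F_\ell,
\end{equation}
with $R_\ell^2=1+\nu^2/\ell^2$ and $S_\ell=\ell/x+\nu/\ell$. Define
$Q_\ell=F_\ell'^2+(q^2-\ell^2/x^2)F_\ell^2$. Since
$R_\ell^2-S_\ell^2=q^2-\ell^2/x^2$, the relations give
$Q_\ell-Q_{\ell+1}=(2\ell+1)F_\ell^2/x^2$. Hence the partial waves $\ell\ge L$
have density $Q_L$, and $\rho=Q_0$. (The latter also follows from the Coulomb
Green function of~\cite{HostlerPratt}.)

Let $k^2=q^2-b^2/r^2$. The WKB form $F_L\simeq k^{-1/2}\sin(\int k\,dx+{\rm const})$,
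with exponential decay where $k^2<0$, gives
\begin{equation}\label{eq:dens}
Q_L\to{\rm Re}\sqrt{1+\kappa/r-b^2/r^2}\qquad(h\to0,\ hL\to b)
\end{equation}
away from the turning point. Even and odd $\ell$ have the same WKB density after
averaging over oscillations, and contribute equally.

We also need a uniform bound. From $F_0''=-q^2F_0$ one finds $\rho'=(q^2)'F_0^2$
and $(\rho/q^2)'=-(q^2)'F_0'^2/q^4$. The first is non-negative for $\kappa\le0$,
and the second for $\kappa>0$. Since $\rho\to1$ at infinity,
\begin{equation}\label{eq:rhobound}
\rho(r)\le1+|\kappa|/r\qquad\text{for all }h.
\end{equation}

\paragraph{Bound states.}
In units of $r_n$, the radial probability density inside the allowed region is
\begin{equation}\label{eq:bounddens}
\frac2\pi\,\frac{r}{\sqrt{r-r^2-\ell^2/4n^2}}
\end{equation}
times $2\sin^2({\rm phase})+o(1)$, with oscillations of wavelength $O(1/n)$. This
holds uniformly for $\ell/n$ below a small constant and $r$ away from the turning
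points. The outer turning point has an Airy layer of width $O(n^{-2/3})$ and
probability $O(n^{-1/3})$, beyond which the wave function decays exponentially.

\section{Locality of the transitions}

\subsection{Scattering states: proof of eq.~\eqref{eq:Slim}}\label{app:scatt}

Let $\chi$ be a smooth function supported in $[1/2,2]$. For $\varrho\ge h^2$ set
\begin{equation}
\varphi_\varrho=\chi(r/\varrho)\,\br\psi,\qquad
p_\varrho=\max(1,\varrho^{-1/2}),\qquad
N_\varrho^2=\int_{\varrho/4<r<4\varrho}|\psi|^2d^3r\lesssim\varrho^3+\varrho^2,
\end{equation}
where we used eq.~\eqref{eq:rhobound}. Note that $hp_\varrho\le1$. We claim that
for each integer $k\ge0$
\begin{equation}\label{eq:shell}
\big\|\big[\Omega^k-(s/r)^k\big]\varphi_\varrho\big\|
\le C_k\,hp_\varrho\,\varrho^{1-k}N_\varrho .
\end{equation}
To see this, put $\br=\varrho\,\mathbf y$ and $\mathcal D=\tilde h\nabla_y$, with
$\tilde h=h/(\varrho p_\varrho)\le hp_\varrho$. The Schr\"odinger equation becomes
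$-\mathcal D^2\psi=p_\varrho^{-2}(1+\kappa/\varrho y)\psi$. The coefficient on the
right and all its $y$-derivatives are bounded on the shell, uniformly in $h$ and
$\varrho$. Interior elliptic estimates then give
$\|\mathcal D^\beta\psi\|\le C_\beta N_\varrho$ on the support of $\chi$, for every
multi-index $\beta$. For a smooth $a(\mathbf y)$ with that support,
\begin{equation}
\Big(\varrho\,\Omega-\frac sy\Big)a\,\mathcal D^\beta\psi=
hp_\varrho\big(2\nabla_ya\cdot\mathcal D+\tilde h\nabla_y^2a\big)\mathcal D^\beta\psi
+\kappa\,a\,[y^{-1},\mathcal D^\beta]\psi .
\end{equation}
The commutator carries a factor $\tilde h$. So the right side is $hp_\varrho$ times
a finite sum of terms of the same form $a\,\mathcal D^\beta\psi$, with uniformly
bounded coefficients. Iterating $k$ times proves eq.~\eqref{eq:shell}.

Let $\Phi(\omega)=\omega^{3/2}\theta(\omega-1)$, and split $\br\psi$ with a smooth
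dyadic partition of unity. We first bound the contributions of large and small radii.
\begin{itemize}
\item For $\varrho\ge1$, use $\Phi\le|\omega|^3$. Then
$\|\Phi(\Omega)\varphi_\varrho\|\lesssim\varrho^{-2}N_\varrho\lesssim\varrho^{-1/2}$.
\item For $h^2\le\varrho\le1$, use $\Phi^2\le|\omega|^3$. Then
$\|\Phi(\Omega)\varphi_\varrho\|^2\le\|\Omega\varphi_\varrho\|\,\|\Omega^2\varphi_\varrho\|
\lesssim N_\varrho^2/\varrho\lesssim\varrho$.
\item In the core $r\lesssim h^2$, the norm of $\br\psi$ is $O(h^4)$ by
eq.~\eqref{eq:rhobound}. Since $\Omega\le1+1/4h^2$, we have
$\|\Phi(\Omega)\|=O(h^{-3})$, and the core contributes $O(h)$.
\end{itemize}
Summing the geometric series, radii outside $[\eta,1/\eta]$ change
$\sqrt{\mathcal S}$ by $O(\sqrt\eta+h)$, for any small $\eta$.

What remains is $\varphi=\chi_\eta(r)\,\br\psi$, where $\chi_\eta$ is a fixed
smooth cutoff made of finitely many shells. By eqs.~\eqref{eq:shell},
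\eqref{eq:dens} and dominated convergence, for every $k$
\begin{equation}
\med{\varphi|\Omega^k|\varphi}\to
\int d^3r\;\chi_\eta^2\,r^2\,(s/r)^k\,{\rm Re}\sqrt{1+\kappa/r}.
\end{equation}
The right side gives the moments of a compactly supported measure in $\omega=s/r$,
and such a measure is determined by its moments. The spectral measure of $\Omega$
in the state $\varphi$ therefore converges weakly to it. We can integrate $\Phi^2$
in this limit: its only discontinuity is at $\omega=1$, where the limit has no
atom, and its growth is controlled by the fourth moment. Letting $\eta\to0$ proves
eq.~\eqref{eq:Slim}.

The proof used only the Schr\"odinger equation, the bound~\eqref{eq:rhobound} and
the limit of the density. It therefore also applies to the part of $\psi$ with
$\ell\ge L$, or with $\ell$ of a given parity.

\subsection{Bound states: proof of eq.~\eqref{eq:FC}}\label{app:bound}

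In the units of section~\ref{sec:thermal}, $H_J=-h^2\nabla^2-1/r$ with $h=1/2n$,
and $H_J\psi=-\psi$. The virial theorem gives $\|h\nabla\psi\|=1$. Let $a$ be a
component of $\br$, multiplied by a smooth cutoff that vanishes for $r<\varrho/2$
and equals 1 for $r>\varrho$. The part of $\br\psi$ removed by the cutoff has norm
at most $\varrho$. For $a_t=e^{its'/r}a$,
\begin{equation}
(\Omega-s'/r)\,a_t\psi=-h^2\big(2\nabla a_t\cdot\nabla\psi+\psi\,\nabla^2a_t\big),
\end{equation}
with $|\nabla a_t|\lesssim1+|t|/\varrho$ and
$|\nabla^2a_t|\lesssim1/\varrho+|t|/\varrho^2+t^2/\varrho^3$. For
$\varrho=\sqrt h$ the right side has norm $\lesssim\sqrt h\,(1+|t|)^2$. Integrating
the $\tau$-derivative of $e^{i(t-\tau)\Omega}a_\tau\psi$ from $0$ to $t$ gives
\begin{equation}
\big\|e^{it\Omega}\,\br\psi-e^{its'/r}\,\br\psi\big\|\lesssim\sqrt h\,(1+|t|)^3 .
\end{equation}
Multiplying by $\hat\Phi(t)$ and integrating over $t$ proves eq.~\eqref{eq:FC}.

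\end{document}
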